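# Exceptional Smooth Quadrangles

Claude

*Autonomous unpublished manuscript*

## Introduction

Kramer's thesis [Kr1] shows that a compact polygon of finite positive dimension has the cohomology of an isoparametric foliation. It names the quadrangles with unequal parameters, and their relation to differential geometry, as the least understood part of the subject.

The main recognition theorems for compact Moufang polygons assume a large group of automorphisms [BS, Kr1, GKK, Kr3] or a complex analytic structure [Kr2]. For projective planes some such hypothesis is unavoidable, since there are non-classical planes which are even real analytic [Im2].

We show that two Moufang quadrangles need no such hypothesis. They belong to the groups $SO^*(10)$ and $E_{6(-14)}$. They are the two compact connected Moufang quadrangles with unequal parameters outside the series $SO(2,k)$, $SU(2,k)$, $Sp(2,k)$.

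**Theorem A.** *Every smooth generalized quadrangle with parameters $(4,5)$ is isomorphic to the Moufang quadrangle of $SO^*(10)$.*

**Theorem B.** *Every smooth generalized quadrangle whose point space is homotopy equivalent to $\mathrm{Spin}(10)/SU(5)$ is isomorphic to the Moufang quadrangle of $E_{6(-14)}$.*

Thus a simple Lie group is forced by the incidence axioms, smoothness, and a pair of dimensions or a homotopy type.

In Theorem B the parameters are $(6,9)$. They do not suffice: one of the Clifford examples of [FKM] gives a non-Moufang smooth quadrangle with point space $\mathbb S^6\times\mathbb S^{15}$.

The closest earlier result is Chi's classification of the isoparametric hypersurfaces with multiplicities $(4,5)$ and $(6,9)$ [Ch]. By Immervoll [Im1], these hypersurfaces are flag spaces of smooth quadrangles. In our theorems there is no metric and no ambient sphere, and Chi's work is not used.

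The proof has three steps.

1. A quadrangle determines a class in $\pi_{m'}\mathbb S^m$, which in our cases is a Hopf class. Because there are no triangles, this class is concentrated at one point of a geometrically defined map. A Hopf class cannot be desuspended far, so the derivative at that point has rank at most one.
2. This rank condition produces a distribution on the line space. Its Levi form satisfies the Clifford relations.
3. By the theory of Tanaka and Yamaguchi such a distribution is flat. The points are then recovered from it.

The first step is related in spirit to Schroth's work on antiregularity for equal parameters [Sc]. Bundles over real projective spaces are used for multiplicity questions in [Ab, St].

Smoothness is essential to the method. We do not settle whether the theorems hold for all compact quadrangles.

Chapter 1 collects the facts on tangent spaces. Chapters 2, 3 and 4 carry out the three steps. The last chapter contains auxiliary results.

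### Notation

| | |
|---|---|
| $L,K$ | point rows of the lines $\ell,k$ |
| $\mathcal L_p$ | pencil of lines through $p$ |
| $p^\perp$ | set of points collinear with $p$ |
| $X^\circ$ | annihilator of a subspace $X$ |
| $\Sigma$ | suspension |
| $\xi,\ \varepsilon$ | tautological and trivial line bundle over $\mathbb RP^j$ |

Smooth means $C^\infty$.

# 1. Smooth quadrangles

This chapter fixes the definitions and the two models. It then expresses the smoothness of the geometric operations as a transversality condition (1.2.1).

## 1.1 Definitions

**1.1.1 Definition.** Let $\mathfrak P=(\mathcal P,\mathcal L,\mathcal F)$ be a thick generalized quadrangle. For a non-incident pair $(q,h)$ there is a unique flag $(p,\ell)$ with $p$ on $h$ and $\ell$ through $q$. We call $\mathfrak P$ *smooth* if

- $\mathcal P$ and $\mathcal L$ are compact connected smooth manifolds,
- $\mathcal F$ is a closed submanifold of $\mathcal P\times\mathcal L$ whose projections $\mathrm{pr}_1,\mathrm{pr}_2$ are submersions, and
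- $(p,\ell)$ depends smoothly on $(q,h)$.

See [BK, Im1] for this notion. By [Kr1, 4.1.2], the point rows and the pencils are homeomorphic to spheres $\mathbb S^m$ and $\mathbb S^{m'}$, and
$$\dim\mathcal P=2m+m',\qquad \dim\mathcal L=m+2m'.$$
The numbers $(m,m')$ are the *parameters*. If both exceed $1$, then $\mathcal P$ and $\mathcal L$ are simply connected [Kr1, 3.4.1].

**1.1.2 The models.** Let $\mathfrak g$ be $\mathfrak{so}^*(10)$ or $\mathfrak e_{6(-14)}$, and put $(m,m')=(4,5)$ or $(6,9)$ accordingly. The restricted roots $\pm e_1\pm e_2$, $\pm e_i$, $\pm2e_i$ have multiplicities $m$, $m'-1$, $1$.

The building of $\mathfrak g$ is a Moufang quadrangle $\hat{\mathfrak P}$ with parameters $(m,m')$. It is smooth, because its geometric operations are equivariant maps of homogeneous spaces.

Its line space is $\hat{\mathcal L}=G/P$. Here $G=\operatorname{Aut}\mathfrak g$, and the parabolic subgroup $P$ belongs to the grading with
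$$\mathfrak g_{-1}=\mathfrak g_{-e_1}+\mathfrak g_{-e_2},\qquad 
\mathfrak g_{-2}=\mathfrak g_{-2e_1}+\mathfrak g_{-e_1-e_2}+\mathfrak g_{-2e_2}.$$
The pencil of the base point has tangent space $\mathfrak g_{-e_2}+\mathfrak g_{-2e_2}$.

In the case of $E_6$, the point, line and flag spaces are the quotients of $\mathrm{Spin}(10)$ by $SU(5)$, $\mathrm{Spin}(7)$ and $SU(4)$; see [GKK, Kr3].

## 1.2 Tangent spaces

For a flag $(p,\ell)$ put
$$\Lambda_{p,\ell}=T_pL\subseteq T_p\mathcal P,\qquad W_{p,\ell}=T_\ell\mathcal L_p\subseteq T_\ell\mathcal L .$$
We drop an index which is being held fixed. We also regard $\Lambda$ and $W$ as the integrable distributions $\ker d\,\mathrm{pr}_2$ and $\ker d\,\mathrm{pr}_1$ on $\mathcal F$.

The projections identify the $(m+m')$-dimensional spaces
$$N_{p,\ell}=T_{(p,\ell)}\mathcal F/(\Lambda\oplus W)=T_p\mathcal P/\Lambda_{p,\ell}=T_\ell\mathcal L/W_{p,\ell}.$$
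A bar denotes the image in $N$. A pair $(u,v)$ is tangent to $\mathcal F$ if and only if $\bar u=\bar v$.

**1.2.1 Lemma.** *Let $q\ne p$ lie on $\ell$, and let $h\neq\ell$ pass through $p$. Then $\Lambda_{p,h}\oplus W_{q,\ell}\to N_{p,\ell}$ is an isomorphism. In particular*
$$\Lambda_{p,h}\cap\Lambda_{p,\ell}=0,\qquad W_{q,\ell}\cap W_{p,\ell}=0.$$

*Proof.* The non-stammering chains $(h,p,\ell,q)$ form an open subset of an iterated bundle. The map to $(q,h)$ has a smooth inverse, so its derivative is injective. The kernel of this derivative consists of the pairs $(u,v)\in\Lambda_{p,h}\times W_{q,\ell}$ with $\bar u=\bar v$. The claim follows by comparing dimensions. $\square$

The Lie bracket on $\mathcal F$ induces a bilinear map $b:\Lambda\times W\to N$.

**1.2.2 Lemma.**

1. *If $q\mapsto\delta(q)\in W_{q,\ell}$ is a smooth section along $L$, then $\overline{\partial_w\delta}=b(w,\delta)$.*
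2. *If $h\mapsto w(h)\in\Lambda_{p,h}$ is a smooth section along $\mathcal L_p$, then $\overline{\partial_\delta w}=-b(w,\delta)$.*
3. *For every $p$ there are $\ell\in\mathcal L_p$ and $w\in\Lambda_{p,\ell}$ such that $b(w,\cdot)$ is injective.*

*Proof.* Let $\pi$ be a submersion, $X$ a vertical vector field and $Y$ any vector field. Then $d\pi[X,Y]=\partial_X(d\pi\,Y)$ along each fiber. This gives (1) and (2).

By 1.2.1, the map $(h,w)\mapsto w\in T_p\mathcal P$ is injective on the nonzero vectors of $\Lambda|\mathcal L_p$. By 5.1.1 it is an immersion at some $(\ell,w)$. In view of (2), this is (3). $\square$

# 2. The Hopf class of a quadrangle

From now on, $\mathfrak P$ is a smooth quadrangle with parameters $(4,5)$ or $(6,9)$. We attach a homotopy class to each point and compute it under the hypotheses of Theorems A and B. The main result is the rank condition 2.2.1.

## 2.1 The difference of two sections

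Fix a point $p$, and let
$$Y=\{(q,h)\in\mathcal F\mid h\in\mathcal L_p\}.$$
This is an $m$-sphere bundle over $\mathcal L_p$, with the section $\sigma_0(h)=(p,h)$. The complement of $\sigma_0$ has contractible fibers. So it has a section $\sigma_1$, unique up to homotopy. We may take $\sigma_1$ smooth and prescribe its value at one line.

**2.1.1 Definition.** The class $[\sigma_1]-[\sigma_0]\in\pi_{m'}Y$ comes from a unique class in the fiber,
$$d_p\in\pi_{m'}\mathbb S^m .$$
This group is stable, and equals $\mathbb Z_2$ or $\mathbb Z_{24}$. The element $d_p$ is well defined up to sign. We say that $\mathfrak P$ is *of Hopf type* if $d_p$ is a generator for every $p$.

**2.1.2 Proposition.** *Every smooth quadrangle with parameters $(4,5)$ is of Hopf type.*

*Proof.* The pencil $\mathcal L_p$ is a smooth homotopy $5$-sphere, so we may identify it with the standard $\mathbb S^5$. The spaces
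$$T_p\mathcal P/(\Lambda_h\oplus\Lambda_{-h})$$
form a vector bundle $\zeta$ of rank $5$ over $\mathbb RP^5$. By 1.2.1, its pullback to $\mathbb S^5$ is $\sigma_1^*W$.

If $d_p=0$, then $\sigma_1^*W\cong\sigma_0^*W=T\mathbb S^5$, which is nontrivial. So it suffices to show that the pullback of $\zeta$ is trivial.

Since $\pi_4SO=0$, the bundle $\Lambda|\mathcal L_p$ is stably trivial. Hence the bundle with fibers $\Lambda_h\oplus\Lambda_{-h}$ is stably equivalent to $4\xi$. As $\widetilde{KO}(\mathbb RP^5)=\mathbb Z_8$, the bundles $\zeta$ and $4\xi\oplus\varepsilon$ are stably isomorphic.

They therefore define two lifts to $BO(5)$ of one map to $BO$. The fiber $O/O(5)$ is $4$-connected, with $\pi_5=\mathbb Z_2$. So the only obstruction to a homotopy between the lifts lies in $H^5(\mathbb RP^5;\mathbb Z_2)$. This group pulls back to zero on $\mathbb S^5$. Hence the pullback of $\zeta$ is isomorphic to that of $4\xi\oplus\varepsilon$, which is trivial. $\square$

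**2.1.3 Proposition.** *If the parameters are $(6,9)$ and $\mathcal P\simeq\mathrm{Spin}(10)/SU(5)$, then $\mathfrak P$ is of Hopf type.*

*Proof.* Let $\chi\in\pi_8SO(6)$ be the clutching class of $\Lambda|\mathcal L_p$, and let $e\in\pi_8\mathbb S^5$ be its image under evaluation at a unit vector.

In each fiber of $Y$, collapse the complement of a small tubular neighborhood of $\sigma_0$. This gives a fiber homotopy equivalence $Y\to S(\Lambda\oplus\varepsilon)$ which takes $\sigma_0,\sigma_1$ to the two poles. Joining the poles by a meridian over each hemisphere of the base shows that $d_p=\pm\Sigma e$.

It also follows that $p^\perp=Y/\sigma_0$ is homotopy equivalent to the Thom space of $\Lambda|\mathcal L_p$. This is $\mathbb S^6$ with a $15$-cell attached by $\pm J\chi$. The Hopf invariant of $J\chi$ is given by Whitehead's formula [Wh]
$$H(J\chi)=\pm\Sigma^6e\in\pi_{14}\mathbb S^{11}.$$

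By [Kr1, 4.1.3], the space $\mathcal P$ is $p^\perp$ with a $21$-cell attached. Hence $J\chi$ generates the kernel of the map $\pi_{14}\mathbb S^6\to\pi_{14}\mathcal P$ induced by a generator of $\pi_6\mathcal P$. Thus $d_p$ is a generator if and only if $H$ maps this kernel onto $\pi_{14}\mathbb S^{11}$. This condition depends only on the homotopy type of $\mathcal P$, so we may check it for the model.

There the unit sphere bundle of $\Lambda|\mathcal L_p$ is
$$\mathbb S^5\to SU(5)/Sp(2)\to SU(5)/SU(4)=\mathbb S^9 .$$
So $\pi_8(SU(5)/Sp(2))=\pi_8\mathbb S^5/\langle e\rangle$ is finite. Since $\pi_8SU(5)=0$, this group imbeds in $\pi_7Sp(2)=\mathbb Z$. Therefore it vanishes, and $e$ is a generator. $\square$

In particular, both models are of Hopf type.

## 2.2 Three points on a line

**2.2.1 Theorem.** *Let $\mathfrak P$ be of Hopf type, and let $p,q,r$ be distinct points on $\ell$. Then*
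$$\dim(W_p+W_q+W_r)\le 2m'+1 .$$

*Proof.* Choose a line $k\ne\ell$ through $r$, and let $\pi:\mathcal P-K\to K$ send a point to the point of $K$ collinear with it. Choose a smooth section $\sigma_1(h)=(a(h),h)$ with $a(\ell)=q$. The only point of $K$ collinear with $p$ is $r$. So we obtain a smooth map
$$g=\pi\circ a:\mathcal L_p\to K .$$
Since there are no triangles, $g^{-1}(r)=\{\ell\}$.

(1) *The map $g$ represents $\pm d_p$.* The map $\pi\circ\mathrm{pr}_1$ is defined on $Y-\{(r,\ell)\}$. Removing a point from $Y$ does not change $\pi_{m'}$, because $\dim Y\ge m'+2$. This map is constant on $\sigma_0$, and it takes the fiber over any $h\neq\ell$ homeomorphically onto $K$. This proves (1).

(2) *The rank of $dg$ at $\ell$ is $\dim(W_p+W_q+W_r)-2m'$.* Let $\delta\in W_p$, and let $v\in T_\ell\mathcal L$ be the derivative, in the direction $\delta$, of the line joining $a(h)$ to $g(h)$.

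Both $(da\,\delta,\delta)$ and $(da\,\delta,v)$ are tangent to $\mathcal F$ at $(q,\ell)$, so $v-\delta\in W_q$. Moreover $dg\,\delta$ and $v$ have the same image in $N_{r,\ell}$. Hence the isomorphism $\Lambda_{r,k}\cong T_\ell\mathcal L/(W_q+W_r)$ of 1.2.1 takes $dg\,\delta$ to the class of $\delta$. This proves (2).

(3) Suppose that this rank is at least $2$. In suitable coordinates centered at $\ell$ and $r$,
$$g(x,z)=(x,g_1(x,z)),\qquad x\in\mathbb R^2 .$$
Since $\ell$ is the only preimage of $r$, the class of $g$ is the suspension of the class of $g/|g|$ on a small sphere about $\ell$.

The homotopy $(x,g_1(tx,z))$ has no zero on that sphere. At $t=0$ it gives the double suspension of a map $\mathbb S^{m'-3}\to\mathbb S^{m-3}$. Thus $d_p$ is a threefold suspension from $\pi_2\mathbb S^1=0$ or from $\pi_6\mathbb S^3=\mathbb Z_{12}$. In neither case is it a generator. $\square$

# 3. Two distributions

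Throughout this chapter $\mathfrak P$ is of Hopf type, and
$$n=m'-1\in\{4,8\}.$$
We construct a distribution $D$ on $\mathcal L$ and a hyperplane field $C$ on $\mathcal P$. Comparing their Levi forms leads to a normal form for $D$ which is valid at every line (3.3.1).

## 3.1 Construction

**3.1.1 Proposition.** *For each line $\ell$ there is a unique $2n$-dimensional subspace $D\subseteq T_\ell\mathcal L$ such that $V_p=W_p\cap D$ has dimension $n$ for all $p\in L$. These subspaces form a smooth distribution. For $p\ne q$ we have $D=V_p\oplus V_q$, and the images $E_p,E_q$ of $W_p,W_q$ in $T_\ell\mathcal L/D$ are distinct one-dimensional subspaces.*

*Proof.* In $\mathbb Z_2[x]/(x^m)$ we have
$$(1+x)^{m'}=1+x+\cdots,\qquad (1+x)^{m'+1}=1+x^2+\cdots.$$
By 5.1.3, the spaces $W_p$ therefore span a space of dimension at least $2m'+2$. Equivalently,
$$\dim\bigcap_{p\in L}W_p^\circ\le m-2. \tag{$*$}$$

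The spaces $A_{pq}=W_p^\circ\cap W_q^\circ$ have dimension $m$. For fixed $p$, any two of them meet in dimension at least $m-1$, by 2.2.1. By 5.1.2 and $(*)$, they span a space $A_p\subseteq W_p^\circ$ of dimension $m+1$.

Now $A_p\cap A_q=A_{pq}$. Again by 5.1.2 and $(*)$, the spaces $A_p$ span a space $A$ of dimension $m+2$. We have $A\cap W_p^\circ=A_p$, since $A\subseteq W_p^\circ$ would give $A_q\subseteq A_{pq}$.

Put $D=A^\circ$. In $T_\ell\mathcal L/D=A^*$, the image $E_p$ of $W_p$ is the annihilator of $A_p$. This gives the stated dimensions and $E_p\neq E_q$. The sum $V_p+V_q$ is direct by 1.2.1.

Any subspace with the required property lies in every $W_p+W_q$. So it is annihilated by $A$, which proves uniqueness. Finally, $A$ has constant dimension and is spanned by finitely many $A_{pq}$. These vary smoothly when $p,q$ are extended to local sections of $\mathrm{pr}_2$. $\square$

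We keep the notation $A=D^\circ$ and $A_p$. The spaces $V_{p,\ell}$ form a smooth subbundle $V\subseteq W$ of corank one.

**3.1.2 Proposition.** *The spaces $C_p=\sum_{h\in\mathcal L_p}\Lambda_{p,h}$ form a smooth hyperplane field on $\mathcal P$. For distinct lines $\ell,h$ through $p$,*
$$\bar C_p=\bar\Lambda_h\oplus\bar D\quad\text{in }N_{p,\ell}.$$

*Proof.* For every $q\neq p$ on $\ell$ we have $\bar D=\bar V_q$. By 1.2.1, the space $\bar\Lambda_h\oplus\bar D$ is thus a hyperplane which does not contain $\bar W_q$. It is defined by a covector $\theta^h\in A$ which vanishes on $E_p$ and on no other $E_q$.

Let $e(q)$ be a smooth local generator of $E_q$. The function $\theta^h(e(q))$ has an isolated zero at $p$, and $\dim L\ge2$. So its derivative vanishes at $p$.

The map $q\mapsto E_q$ into the projective space of $A^*$ is injective, and hence an immersion on a dense subset of $L$. At such a point, $e$ and its derivatives span a hyperplane of $A^*$. This hyperplane determines $\theta^h$ up to a scalar, independently of $h$. By continuity, $\bar\Lambda_h\oplus\bar D$ is independent of $h$ at every flag.

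Its preimage $C_{p,\ell}\subseteq T_p\mathcal P$ is a hyperplane which contains $C_p$ and depends smoothly on the flag.

By 1.2.2(1), we have at every flag
$$b(\Lambda,V)\subseteq\bar D. \tag{$**$}$$
Choose $\ell$ and $w$ as in 1.2.2(3). Then $b(w,V)=\bar D$, by dimension. By 1.2.2(2), all values of $b$ lie in $\bar C_p$. Hence $C_p=C_{p,\ell}$ for this line. So $C_p$ is a hyperplane, and the equality holds for every line through $p$. $\square$

## 3.2 Levi forms

Since $\mathcal P$ is simply connected, there is a $1$-form $\theta$ with kernel $C$. Put $\Omega=d\theta|C$.

Fix a line $\ell$. Through $N_{p,\ell}$, the form $\theta$ determines a covector $\theta_p\in A$ for each $p\in L$. By the preceding proof,
$$\theta_q\in A_p\iff q=p. \tag{$\dagger$}$$

For $\alpha\in A$, let $\omega_\alpha=d\tilde\alpha|D$, where $\tilde\alpha$ is any local section of $D^\circ$ extending $\alpha$. This skew form depends only on $\alpha$, and does so linearly. We also view it as a map $D\to D^*$.

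Let $B_\ell\subseteq C_p$ be the preimage of $\bar D=D/V_p$. Thus $C_p=B_\ell\oplus\Lambda_h$ for $h\ne\ell$.

**3.2.1 Lemma.**

1. *For $w\in\Lambda_\ell$, the derivative $\partial_w\theta$ of $q\mapsto\theta_q$ at $p$ lies in $A_p$, and $\Omega(w,u)=(\partial_w\theta)(\bar u)$ for all $u\in C_p$. In particular $\Omega(\Lambda_\ell,B_\ell)=0$.*
2. *We have $V_p\subseteq\ker\omega_{\theta_p}$, and $\Omega|B_\ell$ is the pullback of $\omega_{\theta_p}$ from $D/V_p$.*

*Proof.* Take a local frame $\alpha_j$ of $D^\circ$, and write $\mathrm{pr}_1^*\theta=\sum t_j\,\mathrm{pr}_2^*\alpha_j$. Then
$$\mathrm{pr}_1^*d\theta=\sum dt_j\wedge\mathrm{pr}_2^*\alpha_j+\sum t_j\,\mathrm{pr}_2^*d\alpha_j .$$
For (1), evaluate this on $(w,0)$ and an arbitrary tangent vector $(u,v)$ of $\mathcal F$. The case $u=0$ shows that $\partial_w\theta$ annihilates $W_p$.

For (2), evaluate on two tangent vectors whose second components lie in $D$. If such a component lies in $V_p$, the first component may be taken to be $0$. $\square$

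Call $p\in L$ *regular* if the map $q\mapsto\mathbb R\theta_q$ into the projective space of $A$ is an immersion at $p$. By $(\dagger)$ and 5.1.1, the regular points form a dense open subset of $L$. At a regular point, $\theta_p$ and the covectors $\partial_w\theta$ span $A_p$.

**3.2.2 Lemma.** *If $p$ is regular, then $\omega_{\theta_p}\ne0$.*

*Proof.* Let $h\neq\ell$ pass through $p$. If $\partial_w\theta$ vanishes on $\bar\Lambda_h$, then it vanishes on $\bar C_p$. It is then a multiple of $\theta_p$, and so $w=0$. Hence $\Omega$ pairs $\Lambda_\ell$ and $\Lambda_h$ nondegenerately, for every such $h$.

Suppose that $\omega_{\theta_p}=0$. Then $B_\ell$ is isotropic. So the vectors of $B_\ell$ orthogonal to $\Lambda_h$ form the radical $R$ of $\Omega$, and
$$C_p=R\oplus\Lambda_\ell\oplus\Lambda_h .$$
For every $k\in\mathcal L_p$, the space $\Lambda_k$ is isotropic and injects into the symplectic space $C_p/R$ of dimension $2m$. Its image is therefore Lagrangian. Applying 3.2.1(1) to the line $k$, we get $B_k\subseteq\Lambda_k+R$.

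Take a nonconstant curve $k(t)$ in $\mathcal L_p$ which starts at $\ell$ and is tangent to $V$. By 1.2.2(2) and $(**)$, the derivative of a section of $\Lambda_{k(t)}$ lies in $B_{k(t)}$. Hence $\Lambda_{k(t)}+R$ is constant. But then $\Omega(\Lambda_\ell,\Lambda_{k(t)})=0$, contrary to the first paragraph. $\square$

**3.2.3 Lemma.** *There is a nonempty open set $O\subseteq L$ of regular points on which $\omega_{\theta_p}$ has rank $n$. Some form $\omega_\alpha$ is nondegenerate.*

*Proof.* Let $\rho$ be the largest rank of $\omega_{\theta_p}$ at a regular point. It is attained on an open set $O$, and $0<\rho\le n$.

The image $\Pi_p\subseteq D^*$ of $\omega_{\theta_p}$ annihilates $V_p$. So $\Pi_p\cap\Pi_q=0$ for $p\ne q$. For $s,t\neq0$, the form $s\omega_{\theta_p}+t\omega_{\theta_q}$ has image $\Pi_p\oplus\Pi_q$, as one sees by applying it to $V_q$ and to $V_p$.

Fix distinct $p,q\in O$, and put $\alpha=\theta_p+\theta_q$. At $(1,1,q)$, the map
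$$(s,t,q')\mapsto s\theta_p+t\theta_{q'}$$
has a derivative with image $\mathbb R\theta_p+A_q$. This is all of $A$, by $(\dagger)$. By the implicit function theorem, for every $p'$ near $p$ we can write $\alpha=s\theta_{p'}+t\theta_{q'}$ with $(s,t,q')$ near $(1,1,q)$.

Hence all these spaces $\Pi_{p'}$ lie in the $2\rho$-dimensional image of $\omega_\alpha$. By 5.1.3, $(1+x)^\rho=1$ in $\mathbb Z_2[x]/(x^m)$. This forces $4\mid\rho$ for $m=4$, and $8\mid\rho$ for $m=6$. So $\rho=n$, and $\omega_\alpha$ is nondegenerate. $\square$

## 3.3 The Clifford relations

**3.3.1 Theorem.** *Let $(p,\ell)$ be any flag. There are a basis $\alpha_0,\dots,\alpha_{m+1}$ of $A$, an inner product on $D$, anticommuting symmetric involutions $S_1,\dots,S_{m+1}$, and an orthogonal complex structure $I$ commuting with them, such that*
$$\omega_{\alpha_0}=\langle I\,\cdot,\cdot\rangle,\qquad \omega_{\alpha_j}=\langle IS_j\,\cdot,\cdot\rangle,\qquad V_p=\ker(S_{m+1}-1).$$
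*Up to linear isomorphisms, the map $\omega:A\to\bigwedge^2D^*$ together with $V_p$ depends only on $(m,m')$. The map $q\mapsto V_q$ is a bijection from $L$ onto the set of kernels of the nonzero degenerate forms $\omega_\alpha$.*

*Proof.* (1) *The Pfaffian.* The polynomial $f(\alpha)=\operatorname{Pf}\omega_\alpha$ is homogeneous of degree $n$, and nonzero by 3.2.3. The entries of $f(\alpha)\omega_\alpha^{-1}$ are homogeneous polynomials of degree $n-1$.

After shrinking $O$, the set
$$\Gamma=\{t\theta_q\mid t>0,\ q\in O\}$$
is a hypersurface in $A$, with tangent spaces $A_q$. On $\Gamma$ the rank of $\omega$ is $n$.

The $j$-th derivatives of $f$ are linear combinations of sub-Pfaffians of size $2n-2j$. Hence $f$ vanishes on $\Gamma$ to order at least $n/2$. In the same way, $f\omega^{-1}$ vanishes on $\Gamma$ to order at least $n/2-1$.

Some irreducible real factor $Q$ of $f$ vanishes on an open part of $\Gamma$. Shrinking $O$, we may assume that $Q=0$ and $dQ\ne0$ on $\Gamma$. The common real zeros of two coprime polynomials have codimension at least two. So a polynomial which vanishes on $\Gamma$ to order $j$ is divisible by $Q^j$.

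The factor $Q$ is not linear, since the tangent spaces $A_q$ are distinct. It follows that $Q$ is quadratic and that $f$ is a constant multiple of $Q^{n/2}$. Dividing $f\omega^{-1}$ by $Q^{n/2-1}$, we find maps $\tilde\omega_\alpha:D^*\to D$, linear in $\alpha$, with
$$\tilde\omega_\alpha\,\omega_\alpha=Q(\alpha)\,\mathrm{id}. \tag{$\ddagger$}$$

(2) *The signature.* Let $q\in O$. Near $\theta_q$, the quadric $Q=0$ coincides with $\Gamma$. By $(\dagger)$, its tangent hyperplane $A_q$ meets $\Gamma$ only in multiples of $\theta_q$. So $Q$ is definite on $A_q/\mathbb R\theta_q$. After a change of sign, $Q$ has signature $(1,m+1)$.

For every $q\in L$ the form $\omega_{\theta_q}$ is degenerate, so $Q(\theta_q)=0$. Choose the basis so that
$$Q=x_0^2-x_1^2-\dots-x_{m+1}^2,\qquad \theta_p\in\mathbb R(\alpha_0-\alpha_{m+1}).$$

(3) *The operators.* Put $S_j=\omega_{\alpha_0}^{-1}\omega_{\alpha_j}$. Polarizing $(\ddagger)$ gives $\tilde\omega_{\alpha_j}=-S_j\omega_{\alpha_0}^{-1}$, and then
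$$S_iS_j+S_jS_i=2\delta_{ij}.$$
Take an inner product which is invariant under the finite group generated by the $S_j$. Define the skew operator $I$ by $\omega_{\alpha_0}=\langle I\cdot,\cdot\rangle$. Since each $\omega_{\alpha_j}$ is skew, $I$ commutes with $S_j$.

(4) *Uniqueness.* For $m=4$, the Clifford algebra is $\mathbb H(2)\oplus\mathbb H(2)$. It has two irreducible modules, of dimension $8$ and with commutant $\mathbb H$. They are exchanged by $\alpha_1\mapsto-\alpha_1$. For $m=6$, the algebra is $\mathbb C(8)$. It has one irreducible real module, of dimension $16$ and with commutant $\mathbb C$.

So $D$ is irreducible, and $I$ is a nonzero imaginary element of the commutant. Rescaling the inner product gives $I^2=-1$. In $\mathbb H$ all such elements are conjugate under unit quaternions. In $\mathbb C$ the two choices are exchanged by changing the sign of every $\alpha_j$. This proves uniqueness.

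(5) *The kernels.* If $\alpha=\sum x_j\alpha_j\neq0$ and $Q(\alpha)=0$, then
$$\ker\omega_\alpha=\ker\Big(x_0+\sum_{j\geq1}x_jS_j\Big)$$
has dimension $n$. Hence $\ker\omega_{\theta_q}=V_q$ for all $q\in L$. The map $q\mapsto\mathbb R\theta_q$ is a continuous injection of the $m$-sphere $L$ into the projective quadric $Q=0$. This quadric is also an $m$-sphere, so the map is onto. $\square$

For $m=4$ we may take $D=\mathbb H^2$, with $I$ the right multiplication by $i$, and
$$S_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sum_{j\le4}w_jS_j=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix}\quad(w\in\mathbb H=\mathbb R^4).$$

# 4. The classification

Let $\mathfrak P$ be of Hopf type, and let $\hat{\mathfrak P}$ be the model with the same parameters. We first identify the two line spaces. We then show that the pencils correspond.

## 4.1 The line space

**4.1.1 Proposition.** *There is a diffeomorphism $\varphi:\mathcal L\to\hat{\mathcal L}$ which takes $D$ to the corresponding distribution $\hat D$ of the model.*

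*Proof.* By 1.1.2 and the uniqueness in 3.1.1, $\hat D$ is the invariant distribution defined by $\mathfrak g_{-1}$. Its symbol algebra is $\mathfrak g_-=\mathfrak g_{-1}\oplus\mathfrak g_{-2}$.

The symbol algebra of $D$ is $D\oplus T\mathcal L/D$, with bracket dual to $-\omega$. Theorem 3.3.1 applies to both quadrangles. So this algebra is isomorphic to $\mathfrak g_-$ at every line.

By 5.2.1 and 5.2.2, $\mathcal L$ has a $(G,G/P)$-structure which carries $D$ to $\hat D$. As $\mathcal L$ is simply connected, there is a developing map $\varphi:\mathcal L\to\hat{\mathcal L}$. It is a covering because $\mathcal L$ is compact, and a diffeomorphism because $\hat{\mathcal L}$ is simply connected. $\square$

## 4.2 The pencils

In the normal form 3.3.1, put $V=V_p$ and identify $D/V$ with $\ker(S_{m+1}+1)$. For $w\in\mathbb R^m$ and $x\in V$ write
$$w\cdot x=\sum_{j\le m}w_jS_jx\in D/V .$$
Then $|w\cdot x|=|w|\,|x|$.

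**4.2.1 Lemma.** *Let $\psi:V\to\mathbb R^m$ be linear. Suppose that $\psi(x)\cdot y=\psi(y)\cdot x$ whenever $\langle Ix,y\rangle=0$. Then $\psi=0$.*

*Proof.* Let $m=6$, and suppose that $\psi(x)\ne0$. The vectors $\psi(x)\cdot y$ with $y\perp Ix$ form a space of dimension $7$. By hypothesis it lies in $\mathbb R^6\cdot x$, which is impossible.

Let $m=4$. Then $V=\mathbb H$, the product is quaternion multiplication, and $Ix=xi$. Put $a=\psi(1)$. The pairs $(1,j)$, $(1,k)$, $(i,j)$ give
$$\psi(j)=aj,\qquad\psi(k)=ak,\qquad\psi(i)=-ai .$$
The pair $(x,y)=(1+j,\,i+k)$ also satisfies $\langle xi,y\rangle=0$. For this pair,
$$\psi(x)y=a(1+j)(i+k)=2ai,\qquad \psi(y)x=a(k-i)(1+j)=-2ai .$$
Hence $a=0$, and so $\psi=0$. $\square$

**4.2.2 Theorem.** *A smooth quadrangle of Hopf type with parameters $(4,5)$ or $(6,9)$ is smoothly isomorphic to the model $\hat{\mathfrak P}$.*

*Proof.* (1) *The map of flag spaces.* The diffeomorphism $\varphi$ preserves the Levi forms. By the last assertion of 3.3.1, there is a unique bijection $\Phi:\mathcal F\to\hat{\mathcal F}$ over $\varphi$ with
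$$d\varphi(V_{p,\ell})=\hat V_{\Phi(p,\ell)} .$$
For the model, $\hat V$ defines an injective equivariant map from $\hat{\mathcal F}$ to the Grassmann bundle of $\hat D$. This map is an imbedding, so $\Phi$ is smooth. By 5.1.1, $\Phi$ is a local diffeomorphism on a dense open set $\mathcal F'$.

(2) *Brackets.* On either flag space put $\mathcal V=\Lambda\oplus V$. This distribution consists of the vectors whose projection to the line space lies in $V$. The Lie bracket induces a skew map
$$\beta:\mathcal V\times\mathcal V\to T\mathcal F/\mathcal V=T_\ell\mathcal L/V_p .$$
It vanishes on $\Lambda\times\Lambda$. Since $W$ is integrable, $\beta(V,V)$ lies in the one-dimensional space $W/V$. Moreover
$$\alpha_0(\beta(x,y))=-\langle Ix,y\rangle\qquad(x,y\in V).$$
So $\beta(x,y)=0$ whenever $\langle Ix,y\rangle=0$, and $W$ is spanned by $V$ and $[V,V]$.

In the model, $q\mapsto\hat V_q$ identifies a point row diffeomorphically with the sphere of eigenspaces
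$$\ker\Big(\sum_{j\geq1}x_jS_j-1\Big),\qquad |x|=1 .$$
Differentiating at $S_{m+1}$ identifies $\hat\Lambda$ with $\mathbb R^m$. As in 1.2.2(1), it gives $\beta(w,x)=\frac12\,w\cdot x$ for $w\in\hat\Lambda$ and $x\in\hat V$.

(3) *Comparison.* On $\mathcal F'$, the map $d\Phi$ takes $\Lambda$ to $\hat\Lambda$ and $\mathcal V$ to $\hat{\mathcal V}$. Hence $d\Phi(V)$ is the graph of a linear map $\psi:\hat V\to\hat\Lambda$.

Let $x,y\in\hat V$ with $\langle Ix,y\rangle=0$. Applying (2) to both quadrangles, we get
$$0=\beta(x+\psi x,\;y+\psi y)=\tfrac12\big(\psi(x)\cdot y-\psi(y)\cdot x\big).$$
By 4.2.1, $\psi=0$.

So the derivative of $\mathrm{pr}_1\circ\Phi:\mathcal F\to\hat{\mathcal P}$ annihilates $V$ on $\mathcal F'$, and by continuity on all of $\mathcal F$. It then annihilates $[V,V]$, and hence $W$. Since the pencils are connected, $\Phi=(\varphi',\varphi)$ for a smooth map $\varphi':\mathcal P\to\hat{\mathcal P}$.

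(4) *Conclusion.* The map $\varphi'$ is onto, because $\Phi$ is. For each $p$, the map $\varphi$ injects the sphere $\mathcal L_p$ into the sphere $\hat{\mathcal L}_{\varphi'(p)}$ of the same dimension. So it maps the first onto the second. A point is determined by its pencil, and therefore $\varphi'$ is injective.

Thus $(\varphi',\varphi)$ is a continuous isomorphism of quadrangles. A continuous isomorphism of smooth polygons is a diffeomorphism [BK]. $\square$

*Proof of Theorems A and B.* Theorem A follows from 2.1.2 and 4.2.2.

In Theorem B, the point space has its mod $2$ homology in degrees $0,6,15,21$. By [Kr1, 3.2.3] these degrees are $0,\ m,\ m+m',\ 2m+m'$. So the parameters are $(6,9)$, and 2.1.3 and 4.2.2 apply. $\square$

# 5. Miscellanies

The results in this chapter do not involve quadrangles.

## 5.1 Maps and families of subspaces

**5.1.1 Lemma.** *An injective smooth map is an immersion on a dense open set.*

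*Proof.* Its rank is locally constant on a dense open set. There the constant rank theorem applies. $\square$

**5.1.2 Lemma.** *Suppose that any two members of a family of $k$-dimensional subspaces meet in dimension at least $k-1$. Then either all members contain a common $(k-1)$-dimensional subspace, or they span a space of dimension $k+1$.*

*Proof.* We may assume that there are members $X_1\ne X_2$. Put $Z=X_1\cap X_2$ and $S=X_1+X_2$. A member which does not contain $Z$ is spanned by its intersections with $X_1$ and $X_2$, and so lies in $S$.

Suppose that $X_3\not\supseteq Z$ and $X_4\not\subseteq S$. Then $X_3\subseteq S$ and $X_4\cap S=Z$. Hence $X_3\cap X_4=X_3\cap Z$ has dimension less than $k-1$, a contradiction. $\square$

**5.1.3 Lemma.** *Let $X_z$ be a continuous family of $k$-dimensional subspaces of $\mathbb R^s$, parametrized by an $m$-ball, with $X_z\cap X_{z'}=0$ for $z\neq z'$. In $\mathbb Z_2[x]/(x^m)$ the following holds. If $s=2k$, then $(1+x)^k=1$. If $s=2k+1$, then $(1+x)^k=1$ or $(1+x)^{k+1}=1$.*

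*Proof.* The family is a trivial bundle over the ball. So the spaces $X_z\oplus X_{-z}$, for $z$ on a central sphere, form the bundle $k(\varepsilon\oplus\xi)$ over $\mathbb RP^{m-1}$. Its complement in $\mathbb R^s$ has rank $0$ or $1$. Now take total Stiefel–Whitney classes. $\square$

## 5.2 Flat distributions

Let $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ be a graded real simple Lie algebra whose negative part $\mathfrak g_-$ is generated by $\mathfrak g_{-1}$. Put $G=\operatorname{Aut}\mathfrak g$, and let $P$ be the stabilizer of the associated filtration. The cohomology $H^\bullet(\mathfrak g_-,\mathfrak g)$ is graded by the amount by which a cochain raises degrees.

**5.2.1 Theorem (Tanaka).** [Ta, Ya] *Suppose that $H^1(\mathfrak g_-,\mathfrak g)$ lies in degrees $<0$ and $H^2(\mathfrak g_-,\mathfrak g)$ in degrees $\le0$. Let $D$ be a distribution on a manifold $M$ whose symbol algebra is everywhere isomorphic to $\mathfrak g_-$. Then $M$ has an atlas with values in $G/P$ and transition maps in $G$ which carries $D$ to the invariant distribution defined by $\mathfrak g_{-1}$.*

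In the language of [CS], the first hypothesis makes $D$ the underlying structure of a regular normal Cartan geometry [CS, 4.3.1, 3.1.14]. The second forces its curvature to vanish [CS, 3.1.12].

**5.2.2 Proposition (Yamaguchi).** [Ya] *The two gradings of 1.1.2 satisfy the hypotheses of 5.2.1.*

*Proof.* We may complexify. In Bourbaki's numbering, the simple roots of degree one are then the nodes $4,5$ of $D_5$, or the nodes $1,6$ of $E_6$. In both cases the highest root $\lambda$ is the second fundamental weight and has degree $2$.

By Kostant's theorem [CS, 3.3.5], the components of $H^j(\mathfrak g_-,\mathfrak g)$ correspond to the Weyl group elements $w$ of length $j$ whose inversion set $\Delta_w$ consists of roots of positive degree. The component of $w$ has degree
$$\sum_{\gamma\in\Delta_w}\deg\gamma\;-\;\deg(w\lambda).$$

For $j\le2$, such an element involves only the marked nodes and their neighbors. Node $2$ is not among these, so $w\lambda=\lambda$. The two marked nodes are not adjacent, so every root in $\Delta_w$ has degree one. Hence $H^1$ lies in degree $-1$, and $H^2$ lies in degree $0$. $\square$
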